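\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon_N}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title{Asymptotics of matrix orthogonal polynomials on the real line\\ by comparison with a Hermite function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the strong asymptotics, due to Dea\~no and Rom\'an, of matrix valued orthogonal polynomials with exponential weights on the real line. After a change of variable, the polynomial is an exact combination of one Hermite function and its derivative, with analytic coefficients. The asymptotics then follow by comparing Laurent series on two circles, with no lenses and no parametrices. We obtain the outer expansion to all orders, the inner asymptotics, a corrected and uniform edge formula, and the expansions of recurrence coefficients and norms.
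\end{abstract}
\textbf{MSC classification numbers:} 33C45, 42C05, 30E15, 41A60

\section{Introduction}

This paper concerns matrix valued orthogonal polynomials (MVOPs) for the $r\times r$ weight
\begin{equation}\label{eq:W}
W_N(x)=\ee^{-Nv(x)}M(x),\qquad x\in\mathbb{R},
\end{equation}
where $v$ is a real polynomial of positive even degree with positive leading coefficient, and $M(x)$ is Hermitian positive definite. The monic MVOPs, their norms and their recurrence coefficients are defined by
\begin{gather*}
\int_{\mathbb{R}}P_{n,N}(x)W_N(x)P_{k,N}(x)^\ast\,\dd x=\delta_{n,k}\mathcal{H}_{n,N},\\
xP_{n,N}(x)=P_{n+1,N}(x)+B_{n,N}P_{n,N}(x)+C_{n,N}P_{n-1,N}(x).
\end{gather*}

Dea\~no and Rom\'an \cite[Theorem 4.1]{DR} found the behavior of $P_{N,N}$ as $N\to\infty$ outside the support of the equilibrium measure, inside it, and near an endpoint. They start from the $2r\times2r$ Riemann--Hilbert problem of \cite{CM,GIM} and apply the Deift--Zhou steepest descent method, following \cite{DKMVZ} in the scalar case and \cite{DKR} for MVOPs on $[-1,1]$. This requires a lens, a global parametrix, two Airy parametrices with analytic prefactors, and the theory of small norm problems on a contour with self-intersections. The later results of Lahiry \cite{Lahiry} on several intervals and of Alves \cite{Alves} on non-scalar potentials also use steepest descent. For scalar weights there are other routes to the leading outer term, see \cite{Totik,DY}, and Piorkowski \cite{Pio} avoids local parametrices on $[-1,1]$ by means of a priori estimates.

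We present a more elementary proof of the theorem of \cite{DR}. Suppose that the support is $[-1,1]$ and put $z=\frac12(w+w^{-1})$. Once normalized by the matrix Szeg\H{o} function, $P_{N,N}$ is analytic for $|w|\geq\rho$, and its Cauchy transform is analytic for $|w|\leq1/\rho$ up to an exponentially small term. Two Wronskians with a Hermite function give a third function, analytic in the annulus between these two discs. On the two circles the functions agree up to a relative error $\bigO(N^{-1})$. As in Liouville's theorem, they must then be nearly constant, and a geometric series gives all the corrections. No asymptotic result on orthogonal polynomials is quoted, not even in the Hermite case. We use the Wiener--Masani theorem, which defines the Szeg\H{o} function, together with Stirling's series and the behavior of the Airy functions on the negative axis.

Several ingredients have precedents. Weber's equation is the classical model for two turning points \cite{Olver75}, and the estimates for the Hermite function that we reprove in Lemmas \ref{lem:Hermite} and \ref{lem:Airy} go back to \cite{PR,Olver59}. Within the Riemann--Hilbert method, approximations valid on large regions were built from Airy functions by Wang and Wong \cite{WW}, and from parabolic cylinder functions by Dai and Wong \cite{DW}. Our change of variable is the transport map to the semicircle law used for $\beta$-ensembles in \cite{Shch,BFG}. Analytic coefficient functions are recovered from a contour around a turning point in \cite{DGS}. Placing a polynomial and its Cauchy transform on two sheets is an idea of Nuttall \cite{Nuttall}, and a Neumann series on two circles appears in \cite{MMS} for weights on the unit circle. Finally, our Wronskians are the counterpart of dividing one block row of the Riemann--Hilbert matrix by a parametrix.

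\begin{assumption}\label{ass}
We work in the setting of \cite[Assumption 1 and Section 5]{DR}:
\begin{itemize}
\item The equilibrium measure of $v$ is supported on one interval $[a,b]$ and is regular, in the sense recalled in Section \ref{sec:prelim}.
\item $M$ is independent of $N$ and analytic in a neighborhood of $[a,b]$. Moreover $\ee^{-N_0v}M$ is integrable for some $N_0$, which is necessary for the MVOPs to exist.
\end{itemize}
\end{assumption}

Put $c=(b-a)/2$ and $d=(b+a)/2$. From now on $v$ and $M$ stand for the rescaled functions $v(cx+d)$ and $M(cx+d)$, and $W=\ee^{-Nv}M$. The monic MVOP of degree $N$ for $W$ is
\[
P(z)=c^{-N}P_{N,N}(cz+d).
\]

\section{Equilibrium measure and Cauchy transform}\label{sec:prelim}

We write
\[
\omega(z)=(z^2-1)^{1/2},\qquad \varphi(z)=z+\omega(z),\qquad J(w)=\tfrac12(w+w^{-1}),
\]
so that $J$ is the inverse of $\varphi$ on $|w|>1$. All roots are positive for $z>1$, and the subscripts $\pm$ denote boundary values from the upper and lower half planes.

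The rescaled equilibrium measure has density $\frac1{2\pi}h(x)\sqrt{1-x^2}$ on $[-1,1]$, where $h$ is a polynomial. For $z\notin(-\infty,1]$, let
\[
g(z)=\frac1{2\pi}\int_{-1}^1\log(z-s)h(s)\sqrt{1-s^2}\,\dd s,\qquad
\phi(z)=\int_1^z h(s)\omega(s)\,\dd s .
\]
The Euler--Lagrange equation $g_++g_-=v+\ell$ on $(-1,1)$ gives $\phi=v+\ell-2g$. Regularity means that $h>0$ on $[-1,1]$ and $\re\phi>0$ on $\mathbb{R}\setminus[-1,1]$. As $N$ is an integer, $\ee^{Ng}$ and $\ee^{N\phi/2}$ are analytic off $[-1,1]$. For $-1<x<1$ we set
\begin{equation}\label{eq:tau}
\tau(x)=\frac12\int_x^1h(s)\sqrt{1-s^2}\,\dd s,\qquad
f(x)=-\left(\tfrac32\tau(x)\right)^{2/3},\qquad
\gamma(x)=\frac{|f(x)|^{1/4}}{(1-x^2)^{1/4}}.
\end{equation}
Then $\phi_\pm=\mp2\ii\tau$, and $\tau$ decreases from $\pi$ to $0$. Since $\tau(x)/(1-x)^{3/2}$ is analytic and positive on $(-1,1]$, the functions $f$ and $\gamma$ are analytic there, with $f'>0$ and $\gamma>0$. Near $z=1$ we have $f=(\frac34\phi)^{2/3}$.

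We normalize the Cauchy transform as
\[
\mathcal{C}F(z)=\frac1{2\pi}\int_{\mathbb{R}}\frac{F(x)}{z-x}\,\dd x .
\]

\begin{remark}\label{rem:Cauchy}
Suppose that $F\in L^1(\mathbb{R})$ is analytic on a closed disc $\Delta$ with real center. Replacing the diameter by a semicircle shows that $\mathcal{C}F$ continues analytically into $\Delta$ from either half plane, with $(\mathcal{C}F)_+-(\mathcal{C}F)_-=-\ii F$. On a smaller disc, both continuations are $\bigO(\|F\|_{L^1}+\max_\Delta\|F\|)$.
\end{remark}

Throughout, $\eps$ denotes any scalar or matrix function with a complete asymptotic expansion $\sum_{k\geq1}c_kN^{-k}$, locally uniformly on the set under consideration. It may change at each occurrence. By Cauchy's formula, such expansions of analytic functions can be differentiated.

\section{Matrix Szeg\H{o} function}

By the theorem of Wiener and Masani \cite[Theorem 7.13]{WM}, an integrable positive definite matrix function on the unit circle with integrable $\log\det$ equals $GG^\ast$ almost everywhere, where $G$ has entries in the Hardy space $H^2$ and $\det G$ is outer. The factor is unique if $G(0)$ is positive definite.

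We apply this to $M(J(w))$. As $M$ and $M^{-1}$ are bounded on $[-1,1]$, both $G$ and $G^{-1}$ are bounded in the unit disc. The function $M(J(w))G(1/\overline w)^{-\ast}$ is therefore bounded and analytic just outside the circle, with the same boundary values as $G$. By Morera's theorem, $G$ is analytic and invertible on a disc of radius larger than one, and
\begin{equation}\label{eq:G}
M(J(w))=G(w)G(1/\overline w)^\ast\qquad\text{near }|w|=1 .
\end{equation}
The matrix Szeg\H{o} function is $D(z)=G(1/\varphi(z))$. Thus $D(\infty)=G(0)$ and $D_\pm(\cos\theta)=G(\ee^{\mp\ii\theta})$ for $0<\theta<\pi$. For $x\in(-1,1)$ and real $\alpha$, we put
\[
\mathsf{C}(\alpha)=\frac{\ee^{\ii\alpha}D_+(x)^{-1}+\ee^{-\ii\alpha}D_-(x)^{-1}}{2},\qquad
\mathsf{S}(\alpha)=\frac{\ee^{\ii\alpha}D_+(x)^{-1}-\ee^{-\ii\alpha}D_-(x)^{-1}}{2\ii}.
\]
If $M$ is real, then uniqueness of $G$ gives $D_-=\overline{D_+}$, and these are the real and imaginary parts of $\ee^{\ii\alpha}D_+(x)^{-1}$.

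\section{Main results}

\begin{theorem}\label{th:main}
Under Assumption \ref{ass}, the following hold as $N\to\infty$.
\begin{enumerate}
\item[(i)] There are functions $\Pi_k$, analytic in $\overline{\mathbb{C}}\setminus[-1,1]$, such that locally uniformly in this domain
\[
c^{-N}\ee^{-Ng(z)}P_{N,N}(cz+d)\sim
\frac{\varphi(z)^{1/2}}{\sqrt2\,(z^2-1)^{1/4}}D(\infty)
\left[I_r+\sum_{k=1}^\infty\frac{\Pi_k(z)}{N^k}\right]D(z)^{-1}.
\]
\item[(ii)] Let $\psi(x)=-\frac{\ii N}2\phi_+(x)+\frac12\arcsin x$. Locally uniformly in $(-1,1)$,
\[
c^{-N}\ee^{-\frac N2(v(x)+\ell)}P_{N,N}(cx+d)
=\frac{\sqrt2}{(1-x^2)^{1/4}}D(\infty)\left[\mathsf{C}(-\psi(x))+\bigO(N^{-1})\right].
\]
\item[(iii)] Let $0<\delta<2$ and $\theta=\frac\pi2-\arcsin x$. Uniformly for $x\in(1-\delta,1)$,
\begin{multline*}
N^{-\frac16}c^{-N}\ee^{-\frac N2(v(x)+\ell)}P_{N,N}(cx+d)\\
=\frac{\sqrt{2\pi}\,|f(x)|^{1/4}}{(1-x^2)^{1/4}}D(\infty)
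\left[\Ai(N^{2/3}f(x))\,\mathsf{C}(\tfrac\theta2)
-\frac{\Ai'(N^{2/3}f(x))}{N^{1/3}}\,\frac{\mathsf{S}(\tfrac\theta2)}{|f(x)|^{1/2}}\right]+\bigO(N^{-1}),
\end{multline*}
and $\mathsf{S}(\frac\theta2)/|f(x)|^{1/2}$ is bounded.
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 4.1]{DR}, with two corrections. First, $\mathsf{C}(\alpha)$ is written there as $\re(\ee^{\ii\alpha}D_+^{-1})$. That form is derived in \cite[Section 6.2]{DR} for real $M$, and it already fails for a constant non-real $M$.

Second, the edge formula in \cite{DR} has only the term with $\Ai$, and error $\bigO(N^{-1/3})$. It follows from (iii) in the Airy regime $1-x=\bigO(N^{-2/3})$, but it is false for fixed $x<1$. For example, if $M=1$, the term with $\Ai'$ is a nonzero multiple of $N^{-1/6}\sin(N\tau(x)-\frac\pi4)$ up to $\bigO(N^{-7/6})$, and this sine does not tend to zero because $0<\tau(x)<\pi$.
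\end{remark}

The same argument yields \cite[Theorems 4.2 and 4.3]{DR}. Let $L_{\pm1}=2\sqrt2\,G(\pm1)^{-1}G'(\pm1)$. These are the matrices used in \cite{DR}, with the branches fixed by
\[
D(z)^{-1}M(z)D(\overline z)^{-\ast}=I_r+L_{\pm1}\,\omega(z)/\sqrt2+\bigO(z\mp1),\qquad z\to\pm1 .
\]

\begin{theorem}\label{th:coef}
The following are the first terms of complete expansions in powers of $N^{-1}$:
\begin{gather*}
B_{N,N}\sim dI_r+\cdots,\qquad
C_{N,N}\sim\frac{c^2}4I_r+\frac{\sqrt2\,c^2}{8N}D(\infty)\left(\frac{L_1}{h(1)}-\frac{L_{-1}}{h(-1)}\right)D(\infty)^{-1}+\cdots,\\
\mathcal{H}_{N,N}\sim\pi c^{2N+1}\ee^{N\ell}D(\infty)\left[I_r+\frac{\mathcal{H}^{(1)}}N+\cdots\right]D(\infty)^\ast,
\end{gather*}
where
\[
\mathcal{H}^{(1)}=\sum_\pm\left(\frac{4h(\pm1)\mp3h'(\pm1)}{24h(\pm1)^2}I_r+\frac{L_{\pm1}(L_{\pm1}\pm2\sqrt2I_r)}{8h(\pm1)}\right).
\]
\end{theorem}

\section{Comparison with a Hermite function}\label{sec:comparison}

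\subsection{First step. The Hermite function}

A subscript $0$ refers to the semicircle law $h=4$, for which $\phi_0=2t\omega-2\log\varphi$. Let $\nu=N+\frac12$, let $H_N$ be the Hermite polynomial, and put
\begin{equation}\label{eq:u}
u(t)=\left(\frac{2\sqrt{2\pi\nu}}{2^NN!}\right)^{1/2}\ee^{-\nu t^2}H_N(\sqrt{2\nu}\,t),
\qquad\text{so that}\qquad u''=4\nu^2(t^2-1)u,\quad\int_{\mathbb{R}}u^2=2\pi .
\end{equation}
By the differential equation, $uu'$ increases on each half line $|t|\geq1$, and it vanishes at $\pm\infty$. Hence the zeros $t_1,\dots,t_N$ of $u$ lie in $(-1,1)$. We define
\[
y=-\frac{u'}{2\nu u}=t-\frac1{2\nu}\sum_{k=1}^N\frac1{t-t_k},\qquad
U=\omega^{1/2}\ee^{\nu\phi_0/2}u,\qquad m=\mathcal{C}(u^2).
\]
Then
\begin{equation}\label{eq:Riccati}
y^2=\omega^2+\frac{y'}{2\nu},\qquad ym=1-\frac{m'}{4\nu}.
\end{equation}
The first identity restates the differential equation. For the second, note that $m'=-4\nu\,\mathcal{C}(yu^2)$, and that $\int u(s)^2(s-t_k)^{-1}\dd s=0$ by orthogonality. Therefore
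\[
ym+\frac{m'}{4\nu}=\frac1{2\pi}\int_{\mathbb{R}}\frac{y(t)-y(s)}{t-s}u(s)^2\,\dd s
=\frac1{2\pi}\int_{\mathbb{R}}\left(1+\frac1{2\nu}\sum_k\frac1{(t-t_k)(s-t_k)}\right)u(s)^2\,\dd s=1 .
\]
The same orthogonality gives $m_\pm(t_k)=0$. So $\wt u=m/u$ continues from either half plane to an entire function, and $\wt u_+-\wt u_-=-\ii u$.

\begin{lemma}\label{lem:Hermite}
The functions $y/\omega$, $U$ and $\omega m$ are of the form $1+\eps$ on $\mathbb{C}\setminus[-1,1]$. For $m$ this includes both boundary values on the real axis.
\end{lemma}

\begin{proof}
The partial fraction formula shows that $y$, and hence $y'$, is locally bounded uniformly in $N$. So \eqref{eq:Riccati} gives $y=\omega+\bigO(N^{-1})$, the sign being fixed by large $t$. Each substitution into $y=\omega(1+y'/(2\nu\omega^2))^{1/2}$ gains one order. We obtain a complete expansion
\begin{equation}\label{eq:y}
y\sim\omega+\frac t{4\nu\omega^2}-\frac{3t^2+2}{32\nu^2\omega^5}+\cdots .
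\end{equation}

The function $U=(\omega/\varphi)^{1/2}\varphi^{-N}\ee^{\nu t\omega}u$ is analytic and zero free in $\overline{\mathbb{C}}\setminus[-1,1]$. By Stirling's series and \eqref{eq:y},
\begin{equation}\label{eq:U}
U(\infty)=\left(\frac{\sqrt{2\pi}\,\nu^\nu\ee^{-\nu}}{N!}\right)^{1/2}\sim1+\frac1{48N}+\cdots,\qquad
\frac{U'}U=\frac t{2\omega^2}+2\nu(\omega-y)=\eps .
\end{equation}
Since $t^2U'/U$ is analytic at infinity, its expansion is uniform there by the maximum principle. Integrating from infinity gives $U=1+\eps$.

In particular, $u$ is bounded uniformly in $N$ near each real point with $|t|>1$, because $\re\phi_0>0$ there. By Remark \ref{rem:Cauchy}, $m$ and its continuations across these points are locally bounded uniformly in $N$. Repeated substitution into $m=(1-m'/(4\nu))/y$ gives $\omega m=1+\eps$.
\end{proof}

\subsection{Second step. Change of variable}

Let $\xi=\tau_0^{-1}\circ\tau$, an increasing bijection of $[-1,1]$. On $(-1,1]$ we have $\xi=f_0^{-1}\circ f$, so $\xi$ is analytic with $\xi'>0$. The same argument with $\pi-\tau$ applies at $-1$. Hence $\xi$ extends conformally to the interior $\Omega$ of a thin ellipse with foci $\pm1$, preserving the upper and lower half planes. We have $\phi_0\circ\xi=\phi$, because the boundary values on $(-1,1)$ agree. We take $\Omega$ so thin that $M$ is analytic and invertible in it.

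The function $\beta=((\xi^2-1)/(z^2-1))^{1/4}$ is analytic and zero free in $\Omega$. We define
\[
u_1=\beta\,u(\xi),\qquad u_2=-\frac{u'(\xi)}{2\nu\beta},\qquad
\wt u_1=\beta\,\wt u(\xi),\qquad \wt u_2=-\frac{\wt u'(\xi)}{2\nu\beta}.
\]
By \eqref{eq:Riccati}, $\wt u'=2\nu(2-ym)/u$. Consequently
\begin{equation}\label{eq:Wronskian}
\wt u_1u_2-\wt u_2u_1=2,\qquad \wt u_{k+}-\wt u_{k-}=-\ii u_k\quad\text{on }\Omega\cap\mathbb{R},
\end{equation}
and, with $\omega=\omega(z)$,
\begin{equation}\label{eq:uk}
\begin{aligned}
u_1&=\omega^{-1/2}\ee^{-\nu\phi/2}U_1,&\qquad u_2&=\omega^{1/2}\ee^{-\nu\phi/2}U_2,\\
\wt u_1&=\omega^{-1/2}\ee^{\nu\phi/2}\wt U_1,&\qquad \wt u_2&=-\omega^{1/2}\ee^{\nu\phi/2}\wt U_2 .
\end{aligned}
\end{equation}
Here $U_1,U_2,\wt U_1,\wt U_2$ are the values of $U$, $Uy/\omega$, $\omega m/U$, $(2-ym)/U$ at $t=\xi(z)$. By Lemma \ref{lem:Hermite}, all four are $1+\eps$ on $\Omega\setminus[-1,1]$.

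\subsection{Third step. An annulus and two discs}

In $\Omega$ and in $\Omega\setminus\mathbb{R}$ respectively, let
\[
p=\ee^{-\frac N2(v+\ell)}P,\qquad q=\ee^{\frac N2(v-\ell)}\,\mathcal{C}(PW)\,M^{-1}.
\]
Then $q_+-q_-=-\ii p$, which is the same jump relation as in \eqref{eq:Wronskian}. The jumps therefore cancel in the Wronskians
\[
F_1=\tfrac12(qu_2-p\wt u_2),\qquad F_2=\tfrac12(p\wt u_1-qu_1),
\]
and \emph{$F_1$ and $F_2$ are analytic in all of $\Omega$}. From \eqref{eq:Wronskian} and \eqref{eq:uk},
\begin{gather}
p=F_1u_1+F_2u_2,\label{eq:p}\\
F_1\pm\omega F_2=\frac{\omega^{1/2}}2\left[(\wt U_2\pm\wt U_1)\,\ee^{\nu\phi/2}p+(U_2\mp U_1)\,\ee^{-\nu\phi/2}q\right].\label{eq:Fpm}
\end{gather}

We now pass to the variable $w$, with $z=J(w)$. The Laurent polynomial
\[
w\frac{\dd}{\dd w}\phi(J(w))=\tfrac14h(J(w))(w-w^{-1})^2
\]
is invariant under $w\mapsto1/w$ and has mean $-2$ on the unit circle. Thus $\phi(J(w))+2\log w$, which vanishes at $w=1$, is a Laurent polynomial that is odd under $w\mapsto1/w$. It follows that
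\[
E(w)=w^{1/2}\ee^{\phi(J(w))/4}
\]
continues analytically from $|w|>1$ to $\mathbb{C}\setminus\{0\}$, with $E(w)E(1/w)=1$. Fix $\rho>1$ so close to $1$ that $J$ maps the annulus $1/\rho\leq|w|\leq\rho$ into $\Omega$, and $G$ is analytic and invertible for $|w|\leq\rho$. Then
\begin{equation}\label{eq:Z}
Z(w)=\sqrt2\,E(w)^{-1}\left(F_1(z)+\frac{w-w^{-1}}2F_2(z)\right)G(1/w)
\end{equation}
is analytic on the closed annulus.

For the two discs, we first remove the jump of $\mathcal{C}(PW)$ away from $[-1,1]$. Fix $1<\lambda<J(\rho)$, let $\Sigma=\mathbb{R}\setminus[-\lambda,\lambda]$, and put
\[
K=\mathcal{C}(\mathbf{1}_\Sigma\,\ee^{-N\phi}M),\qquad
R=\ee^{N(g-\ell)}\mathcal{C}(PW)-\ee^{-Ng}PK .
\]
On $\Sigma$, the function $\re\phi=v+\bigO(\log|x|)$ has a positive lower bound, so $\int_\Sigma\|\ee^{-N\phi}M\|$ is exponentially small. By Remark \ref{rem:Cauchy}, so is $K(J(w))$, uniformly for $|w|=\rho$.

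By orthogonality, $z^N\mathcal{C}(PW)=\mathcal{C}(x^NPW)$. With $\Theta=z^N\ee^{-2Ng}P$, this gives
\begin{equation}\label{eq:R}
2\pi z^N\ee^{-Ng(z)}R(z)=\ee^{-N\ell}\int_{-\lambda}^\lambda\frac{x^NP(x)W(x)}{z-x}\,\dd x
+\int_\Sigma\frac{\Theta(x)-\Theta(z)}{z-x}\,\ee^{-N\phi(x)}M(x)\,\dd x .
\end{equation}
The function $\Theta$ is analytic in $\overline{\mathbb{C}}\setminus[-1,1]$. The difference quotient is then jointly analytic in $x$ and $z$ on this domain, and it vanishes at $z=\infty$. Hence $R$ is analytic in $\overline{\mathbb{C}}\setminus[-\lambda,\lambda]$, with $R(\infty)=0$. The formulas
\begin{equation}\label{eq:X}
\begin{aligned}
X(w)&=(1-w^{-2})^{1/2}\,\ee^{-Ng(z)}P(z)\,G(1/w),\\
X(1/w)&=w(1-w^{-2})^{1/2}\,R(z)\,G(1/\overline w)^{-\ast},
\end{aligned}
\qquad |w|\geq\rho,
\end{equation}
therefore define a function $X$ that is analytic on the two closed discs $\rho\leq|w|\leq\infty$ and $|w|\leq1/\rho$, with $X(\infty)=D(\infty)$.

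\subsection{Final step. Matching on two circles}

\begin{proposition}\label{prop:key}
We have $X=D(\infty)+\eps$ in the two open discs, and $Z=D(\infty)+\eps$ in the open annulus.
\end{proposition}

\begin{proof}
Let $|w|=\rho$, $w\neq\pm\rho$. Using $(1-w^{-2})^{1/2}=\sqrt2\,\omega^{1/2}w^{-1/2}$, the relation $\phi=v+\ell-2g$ and \eqref{eq:G}, we rewrite \eqref{eq:X} as
\begin{align*}
X(w)&=\sqrt2\,E(w)^{-1}\omega^{1/2}\ee^{\nu\phi/2}\,p\,G(1/w),\\
X(1/w)+X(w)\wt K&=\sqrt2\,E(w)\,\omega^{1/2}\ee^{-\nu\phi/2}\,q\,G(w),
\end{align*}
where $\wt K=wG(1/w)^{-1}KG(1/\overline w)^{-\ast}$ is exponentially small. Put $\Lambda=E(w)^2G(1/w)^{-1}G(w)$, which does not depend on $N$. Then \eqref{eq:Fpm} becomes
\begin{equation}\label{eq:match}
\begin{aligned}
Z(w)&=\tfrac12(\wt U_2+\wt U_1)\,X(w)+\tfrac12(U_2-U_1)\left(X(1/w)+X(w)\wt K\right)\Lambda^{-1},\\
Z(1/w)&=\tfrac12(\wt U_2-\wt U_1)\,X(w)\Lambda+\tfrac12(U_2+U_1)\left(X(1/w)+X(w)\wt K\right).
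\end{aligned}
\end{equation}
Let $\Gamma$ be the union of the circles $|w|=\rho^{\pm1}$. Since $U_k$ and $\wt U_k$ are $1+\eps$, this says that
\begin{equation}\label{eq:ZX}
Z=X+\mathcal{E}_NX\quad\text{on }\Gamma,\qquad\text{where}\quad(\mathcal{E}_NY)(w)=Y(w)\eps+Y(1/w)\eps .
\end{equation}
As an operator on $L^2(\Gamma)$, $\mathcal{E}_N$ has a complete expansion in norm, in positive powers of $N^{-1}$.

Write $Y\in L^2(\Gamma)$ as $\sum Y_k^{\rm out}w^k$ on the outer circle and as $\sum Y_k^{\rm in}w^k$ on the inner circle, and define
\[
\mathcal{P}Y=\sum_{k<0}(Y_k^{\rm out}-Y_k^{\rm in})w^k\quad\text{on }|w|=\rho,\qquad
\mathcal{P}Y=\sum_{k\geq0}(Y_k^{\rm in}-Y_k^{\rm out})w^k\quad\text{on }|w|=1/\rho .
\]
By Parseval's identity, $\mathcal{P}$ is bounded. We have $\mathcal{P}Z=0$, because $Z$ has a single Laurent series. We also have $\mathcal{P}X=X-D(\infty)$, because $X$ is analytic in the two discs. Applying $\mathcal{P}$ to \eqref{eq:ZX} gives $X+\mathcal{P}\mathcal{E}_NX=D(\infty)$. So for large $N$,
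\[
X=\sum_{k=0}^\infty(-\mathcal{P}\mathcal{E}_N)^kD(\infty).
\]
Thus $X$, and by \eqref{eq:ZX} also $Z$, has a complete expansion in $L^2(\Gamma)$ with leading term $D(\infty)$. Cauchy's formula carries these expansions, with analytic coefficients, into the discs and the annulus.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

\subsection{Outer asymptotics}

The first line of \eqref{eq:X} reads
\[
\ee^{-Ng(z)}P(z)=\frac{\varphi(z)^{1/2}}{\sqrt2\,(z^2-1)^{1/4}}\,X(\varphi(z))\,D(z)^{-1}.
\]
Proposition \ref{prop:key} now gives (i) for $|\varphi(z)|>\rho$. The coefficients do not depend on $\rho$, by uniqueness of asymptotic expansions, and $\rho$ can be arbitrarily close to $1$.

\subsection{Inner asymptotics}

On the interval we use \eqref{eq:p}. Let $x=\cos\theta\in(1-\delta,1)$, with $0<\theta<\pi$, and put
\[
\mathsf{a}_s=s^{1/6}\Ai(s^{2/3}f(x)),\qquad \mathsf{b}_s=s^{-1/6}\Ai'(s^{2/3}f(x)),\qquad
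\eta_N=\min\{N^{1/6},(1-x)^{-1/4}\}.
\]
The behavior of the Airy functions on the negative axis \cite[\S9.7]{DLMF} gives $\mathsf{a}_s=\bigO(\eta_N)$ and $\mathsf{b}_s=\bigO(1)$ for $N\leq s\leq\nu$, and the same bounds with $\Bi$ in place of $\Ai$. It also gives, locally uniformly in $(-1,1)$,
\begin{equation}\label{eq:cos}
\sqrt\pi\,\mathsf{a}_\nu=|f|^{-1/4}\cos(\nu\tau-\tfrac\pi4)+\bigO(N^{-1}),\qquad
\sqrt\pi\,\mathsf{b}_\nu=|f|^{1/4}\sin(\nu\tau-\tfrac\pi4)+\bigO(N^{-1}).
\end{equation}

\begin{lemma}\label{lem:Airy}
Uniformly on $(1-\delta,1)$,
\[
u_1=2\sqrt\pi\,\gamma\,\mathsf{a}_\nu+\bigO(\eta_N/N),\qquad u_2=-2\sqrt\pi\,\gamma^{-1}\mathsf{b}_\nu+\bigO(\eta_N/N).
\]
\end{lemma}

\begin{proof}
Since $f=f_0(\xi)$ and $\gamma=\beta\gamma_0(\xi)$, it suffices to treat $h=4$, and we may assume $\delta>1$. In this case $f'=2\gamma^{-2}$. The Liouville transformation $\zeta=f(x)$, $Y=u/\gamma$ turns \eqref{eq:u} into $Y_{\zeta\zeta}=(\nu^2\zeta+\sigma)Y$, where $\sigma$ is bounded and independent of $N$. Write
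\[
\begin{pmatrix}Y\\ Y_\zeta/\nu\end{pmatrix}=\Phi\,\mathbf{k},\qquad
\Phi=\begin{pmatrix}\mathsf{a}_\nu&\nu^{1/6}\Bi(\nu^{2/3}\zeta)\\ \mathsf{b}_\nu&\nu^{-1/6}\Bi'(\nu^{2/3}\zeta)\end{pmatrix},\qquad\det\Phi=\frac1\pi .
\]
Then $\mathbf{k}_\zeta=\pi\nu^{-1}\sigma Y\,(-\Phi_{12},\Phi_{11})^T=\bigO(N^{-1}|\zeta|^{-1/2}\|\mathbf{k}\|)$.

At $x=0$ we have $\nu\tau-\frac\pi4=\frac{N\pi}2$. The formulas $H_{2k}(0)=(-1)^k(2k)!/k!$ and $H_N'=2NH_{N-1}$, together with Stirling's formula, give
\[
u(0)=2\cos\tfrac{N\pi}2+\bigO(N^{-1}),\qquad \frac{u'(0)}{2\nu}=2\sin\tfrac{N\pi}2+\bigO(N^{-1}).
\]
Comparing with \eqref{eq:cos}, we find $\mathbf{k}=(2\sqrt\pi,0)^T+\bigO(N^{-1})$ at $x=0$. As $|\zeta|^{-1/2}$ is integrable, Gronwall's inequality extends this to the whole interval. Finally, $u_1=\gamma Y$ and $u_2=-\gamma^{-1}Y_\zeta/\nu+\bigO(Y/N)$.
\end{proof}

By \eqref{eq:Z} and Proposition \ref{prop:key}, near the unit circle
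\[
F_1+\frac{w-w^{-1}}2F_2=\frac{E(w)}{\sqrt2}D(\infty)G(1/w)^{-1}+\bigO(N^{-1}),
\]
and the derivative of the error is also $\bigO(N^{-1})$. Put $\alpha_s=\frac\theta2-(s-N)\tau$, so that $E(\ee^{\pm\ii\theta})=\ee^{\pm\ii\alpha_\nu}$. Adding and subtracting the values at $w=\ee^{\pm\ii\theta}$, we get
\[
F_1=\frac{D(\infty)\mathsf{C}(\alpha_\nu)}{\sqrt2}+\bigO(N^{-1}),\qquad
F_2=\frac{D(\infty)\mathsf{S}(\alpha_\nu)}{\sqrt2\,\sin\theta}+\bigO(N^{-1}).
\]
For $N\leq s\leq\nu$ we have $\mathsf{S}(\alpha_s)=\bigO(\theta)$, while $|f|^{1/2}=\gamma^2\sin\theta$. Hence $\mathsf{S}(\alpha_s)/|f|^{1/2}$ is bounded. Now \eqref{eq:p} and Lemma \ref{lem:Airy} give, uniformly on $(1-\delta,1)$,
\begin{equation}\label{eq:uniform}
p=\sqrt{2\pi}\,\gamma\,D(\infty)\,T(\nu)+\bigO(\eta_N/N),\qquad
T(s)=\mathsf{a}_s\mathsf{C}(\alpha_s)-|f|^{-1/2}\mathsf{b}_s\mathsf{S}(\alpha_s).
\end{equation}
On compact subsets of $(-1,1)$, the quantity $\eta_N$ is bounded. There \eqref{eq:cos} and the addition formula for the cosine give
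\[
\sqrt\pi\,|f|^{1/4}\,T(\nu)=\mathsf{C}(\alpha_\nu+\nu\tau-\tfrac\pi4)+\bigO(N^{-1}).
\]
Since $\alpha_\nu+\nu\tau-\frac\pi4=N\tau-\frac12\arcsin x=-\psi(x)$, this proves (ii).

\subsection{Edge asymptotics}

It only remains to replace $\nu$ by $N$ in \eqref{eq:uniform}. Airy's equation and $\tau=\frac23|f|^{3/2}$ give
\[
\partial_s\mathsf{a}_s=\frac{\mathsf{a}_s}{6s}-\tau|f|^{-1/2}\mathsf{b}_s,\qquad
\partial_s\mathsf{b}_s=-\frac{\mathsf{b}_s}{6s}+\tau|f|^{1/2}\mathsf{a}_s,
\]
while $\partial_s\mathsf{C}(\alpha_s)=\tau\mathsf{S}(\alpha_s)$ and $\partial_s\mathsf{S}(\alpha_s)=-\tau\mathsf{C}(\alpha_s)$. The terms containing $\tau$ cancel in $T'$, so
\[
T'(s)=\frac1{6s}\left(\mathsf{a}_s\mathsf{C}(\alpha_s)+|f|^{-1/2}\mathsf{b}_s\mathsf{S}(\alpha_s)\right)=\bigO(\eta_N/N),\qquad N\leq s\leq\nu .
\]
Thus \eqref{eq:uniform} holds with $T(N)$ in place of $T(\nu)$. Dividing by $N^{1/6}$ gives (iii), and Theorem \ref{th:main} is proved.\qed

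\section{Proof of Theorem \ref{th:coef}}

By scaling, we may take $c=1$ and $d=0$. We repeat Section \ref{sec:comparison} for $P=P_{N+j,N}$, with $j\in\{-1,0,1\}$ and the same Hermite function, now setting
\[
K=z^{-2j}\mathcal{C}(\mathbf{1}_\Sigma\,x^{2j}\ee^{-N\phi}M),\qquad\Theta=z^{N-j}\ee^{-2Ng}P .
\]
Then \eqref{eq:R} holds with the powers $z^{N+j}$ and $x^{N+j}$, and with an extra factor $x^{2j}$ in the last integral. Hence $2\pi z^{j+1}R(z)$ tends to $\ee^{-N\ell}\mathcal{H}_{N+j,N}-\int_\Sigma x^{2j}\ee^{-N\phi}M$ as $z\to\infty$. We multiply $X$ and $Z$ by $(2/w)^j$ and call the results $X_j$ and $Z_j$. Then $X_j$ is analytic in both discs, $X_j(\infty)=D(\infty)$, and up to an exponentially small term
\[
X_j(0)=\pi^{-1}4^j\ee^{-N\ell}\,\mathcal{H}_{N+j,N}D(\infty)^{-\ast}.
\]
Relations \eqref{eq:match} hold with $\Lambda_j=w^{2j}\Lambda$ and $w^{2j}\wt K$, so Proposition \ref{prop:key} applies to $X_j$. This gives complete expansions, with the stated leading terms, of the norms and of
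\begin{gather*}
C_{N,N}=\mathcal{H}_{N,N}\mathcal{H}_{N-1,N}^{-1},\\
B_{N,N}=\lim_{z\to\infty}\ee^{-Ng}(zP_{N,N}-P_{N+1,N})=\lim_{w\to\infty}\frac w2\left(X_0(w)-X_1(w)\right)D(\infty)^{-1}.
\end{gather*}

For the first corrections, write $X_j(0)=D(\infty)(I_r+\mathcal{H}_j^{(1)}/N+\cdots)$. By \eqref{eq:Riccati}, \eqref{eq:y} and \eqref{eq:U}, the coefficients of $N^{-1}$ in $U_1,U_2,\wt U_1,\wt U_2$ are $\kappa$, $\kappa+2\mu$, $-\kappa$, $-\kappa-2\mu$, where
\[
\kappa=\frac{\xi(\xi^2-6)}{48\,\omega(\xi)^3},\qquad\mu=\frac{\xi}{8\,\omega(\xi)^3}.
\]
The left hand sides in \eqref{eq:match} have the same mean over $|w|=\rho$. Equating the means of the right hand sides at order $N^{-1}$, and using $\dd w/w=\dd z/\omega$, we get
\[
\mathcal{H}_j^{(1)}=\frac1{2\pi\ii}\oint\left[\mu\,(\Lambda_j+\Lambda_j^{-1}-2I_r)-2\kappa I_r\right]\frac{\dd z}{\omega(z)},
\]
where the contour surrounds $[-1,1]$. Since $\Lambda_j(1/w)=\Lambda_j(w)^{-1}$, the integrand is meromorphic in $z$, with poles only at $\pm1$. At these points $\xi'(\pm1)^{3/2}=h(\pm1)/4$, and
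\[
\mu=\frac{\pm1+\bigO(\omega^2)}{2h(\pm1)\omega^3},\qquad
\Lambda_j=I_r+\left(\frac{L_{\pm1}}{\sqrt2}\pm(2j+1)I_r\right)\omega+\bigO(\omega^2).
\]
At $z=1$, Taylor expansion in $\xi-1$ and in $z-1$ respectively gives
\[
-2\kappa=\frac5{18\phi}+\bigO(\omega),\qquad
\phi\,\omega=\tfrac43(z-1)^2\left(h(1)+\tfrac15(2h(1)+3h'(1))(z-1)+\cdots\right),
\]
and the point $-1$ is obtained by reflection. The sum of the residues is
\[
\mathcal{H}_j^{(1)}=\sum_\pm\left(\frac{\left(L_{\pm1}\pm(2j+1)\sqrt2\,I_r\right)^2}{8h(\pm1)}-\frac{2h(\pm1)\pm3h'(\pm1)}{24h(\pm1)^2}I_r\right).
\]
For $j=0$ this is $\mathcal{H}^{(1)}$. The coefficient of $N^{-1}$ in $C_{N,N}$ is $\frac14D(\infty)(\mathcal{H}_0^{(1)}-\mathcal{H}_{-1}^{(1)})D(\infty)^{-1}$, which has the stated value.\qed

\section{Conclusions and outlook}

The simplification comes from the fact that $F_1$ and $F_2$ are analytic across the whole interval, endpoints included. The only matching takes place on one ellipse, away from the zeros and the turning points. For this reason the complete outer expansion needs no Airy functions, and the inner and edge asymptotics are two readings of the single formula \eqref{eq:uniform}. The matrix structure of the weight enters only through \eqref{eq:G}.

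The change of variable $\xi$ does require a regular equilibrium measure on one interval. To treat several intervals as in \cite{Lahiry}, or singular potentials, one would need a different comparison function.

\end{document}
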